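\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\DD}{\mathbb D}
\newcommand{\IC}{\mathit{IC}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\sgn}{sgn}

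\title[Theta divisors of $k$-gonal curves]{Invariants of the singularities of theta divisors of $k$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Theta$ be the theta divisor of a general curve of genus $g$ and gonality $k$. We give a closed formula for the Hilbert polynomials of all Hodge ideals and all higher multiplier ideals of $\Theta$. We then compute the weight graded pieces of the nearby cycles of $\Theta$ as Hodge modules. Their multiplicities are coefficients of affine Kazhdan--Lusztig polynomials, and the part belonging to a primitive $q$-th root of unity is obtained from the unipotent part by multiplying splitting types by $q$. For $k=2$ this recovers the theorems of Brogan on Hankel determinants and of Schnell and Yang on hyperelliptic Jacobians. As a consequence we find all monodromy eigenvalues and all jumping numbers of $\Theta$. For $g\ge 2k-1$ the first non-integral jumping number is $k-\frac12$.
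\end{abstract}
\maketitle

\section{Introduction}

The singularities of the theta divisor of a complex curve record its special linear series. This paper computes Hodge-theoretic invariants of these singularities for the general curve of every gonality.

We consider two kinds of invariants of a reduced divisor $D$ on a smooth variety. The first kind are ideal sheaves indexed by an integer $p\ge0$ and a rational number $\alpha>0$: the \textbf{Hodge ideals} $I_p(\alpha D)$ of Musta\c t\u a and Popa \cite{MP19}, and the \textbf{higher multiplier ideals} $\tilde I_p(\alpha D)$, written $\mathcal I_{p,-\alpha}(D)$ by Schnell and Yang \cite{SY}. The second kind are the \textbf{nearby cycles} $\psi_f=\bigoplus_\lambda\psi_{f,\lambda}$ of the constant Hodge module along a local equation $f$, with their monodromy and weight filtration. Theta divisors are a principal application of this theory. For instance, Meng and Popa \cite{MeP} use the first Hodge ideal to prove Casalaina-Martin's bound on their multiplicity loci.

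To our knowledge, complete calculations for Jacobians exist only at the two ends of the gonality stratification. For a Petri general curve, $\Theta$ is locally a generic determinant \cite{Bud}, whose Hodge theory is worked out in \cite{PR,LoY}. For a hyperelliptic curve the local model is the Hankel determinant, which defines a secant variety of a rational normal curve. Brogan \cite{Bro} proved that each eigenspace of its nearby cycles is the intersection complex of a rank one local system, and Schnell and Yang \cite{SY} obtained the corresponding result for hyperelliptic theta divisors. More recently Lin \cite{Lin} computed the Bernstein--Sato polynomial of the Hankel determinant; see also \cite{CDOR,BD} for secant varieties and hyperelliptic Brill--Noether loci.

To treat all gonalities together we push line bundles forward to $\PP^1$. Throughout, $g,k\ge2$ and $\pi:C\to\PP^1$ is a general cover of degree $k$ and genus $g$. For large $k$, the curve $C$ is simply a general curve. Let $\Theta\subset J=\Pic^{g-1}(C)$ be the theta divisor. For a weakly increasing $\mu\in\Z^k$ put
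\[
W^\mu=\Bigl\{L\in\Pic(C)\Bigm| \pi_*L\otimes\cO(1)\cong\bigoplus_i\cO(\mu_i)\Bigr\},\qquad
u(\mu)=\sum_{i<j}\max(0,\mu_j-\mu_i-1).
\]
By a theorem of H.~Larson \cite{Lar}, the \textbf{splitting locus} $W^\mu$ is smooth of codimension $u(\mu)$, and it is nonempty exactly when $u(\mu)\le g$. The loci with $\sum\mu_i=0$ stratify $J$, and $W^0=J\setminus\Theta$.

Our answers are expressed through the affine symmetric group, whose role in Brill--Noether theory was found in \cite{CPJ,LLV}. Let $A_\delta$ be the set of $a\in\Z^k$ with sum $\delta$. Extend each $a$ to a sequence $(a_j)_{j\in\Z}$ by $a_{j+k}=a_j+1$. For $i\in\Z/k$ put
\[
m_i(a)=a_{i+1}-a_i,
\]
and let $s_ia$ be obtained by exchanging $a_j$ and $a_{j+1}$ for all $j\equiv i$. Note that $\sum_im_i(a)=1$. Exactly one element $o\in A_\delta$ has all $m_i(o)\ge0$, and $o=0$ if $\delta=0$.

Section 2 concerns the ideals and Section 3 the nearby cycles.

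\subsection{Hodge ideals}
Define a matrix $\Delta$ over $\Z[t]$, indexed by $A_\delta$, by
\[
\Delta(a,s_ia)=\begin{cases}1& m_i(a)>0,\\ t& m_i(a)<0.\end{cases}
\]
The other off-diagonal entries are zero, and the diagonal entries are chosen so that each row sums to zero. Let $\kappa_\alpha$ be the diagonal matrix with entries
\[
\kappa_\alpha(a)=\sum_{i\in\Z/k}\sgn(m_i(a))\,\bigl\lceil\alpha\,|m_i(a)|\bigr\rceil .
\]

\begin{theorem}\label{thm:hilb}
Let $\alpha\in\Q_{>0}$ and $y\in\Z$, and consider the matrix $M=(1-t)(y-\kappa_\alpha)-\Delta$ indexed by $A_0$. Then
\[
\sum_{p\ge0}\chi\bigl(J,\,I_p(\alpha\Theta)\otimes\cO_J((p+y)\Theta)\bigr)\,t^p=\frac{M^g(0,0)}{(1-t)^{g+1}} .
\]
The same formula holds with $\tilde I_p(\alpha\Theta)$ in place of $I_p(\alpha\Theta)$.
\end{theorem}

The matrix $M$ does not depend on $g$, and the numerator is a finite sum over closed walks of length $g$. The proof also yields the Hirzebruch genus
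$h_X(t)=\sum_{i,p}(-1)^i\dim\gr_F^pH^i_c(X,\C)\,t^p$
of each splitting locus, and hence by additivity that of each $W^r_d(C)$.

\begin{theorem}\label{thm:genus}
For weakly increasing $\mu\in A_\delta$ we have $h_{W^\mu}(t)=\sum_a\Delta^g(o,a)$, where $a$ runs over the distinct rearrangements of $\mu$.
\end{theorem}

Setting $t=1$ gives the topological Euler characteristic. For Brill--Noether loci of general curves this number was computed in \cite{PP}. Algebraic Euler characteristics of pointed splitting loci are studied in \cite{BH}.

\subsection{Nearby cycles}
Let $\mathbf A$ be the free $\Z[v^{\pm1}]$-module with basis $N_a$, $a\in A_0$, and with the right operators
\begin{equation}\label{eq:hecke}
N_aH_i=\begin{cases}N_{s_ia}+vN_a& m_i(a)>0,\\ N_{s_ia}+v^{-1}N_a& m_i(a)<0,\\ 0& m_i(a)=0.\end{cases}
\end{equation}
This is the \textbf{antispherical module} of the affine Hecke algebra. It has a unique involution that sends $v$ to $v^{-1}$, fixes $N_0$, and commutes with the $H_i$. For each $b$ there is a unique invariant element $\underline N_b=\sum_an_{a,b}N_a$ with $n_{b,b}=1$ and $n_{a,b}\in v\Z[v]$ for $a\ne b$ \cite[Theorem 3.1]{Soe}. These Kazhdan--Lusztig polynomials are computed by a finite recursion. They are the ones that describe tilting modules for quantum $\mathfrak{sl}_k$. Write $n_{0,\mu}=\sum_dn_\mu(d)v^d$.

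\begin{theorem}\label{thm:psi}
Let $f$ be a local equation of $\Theta$ and let $\lambda$ be a primitive $q$-th root of unity, $q\ge1$. On the domain of $f$ there is an isomorphism of Hodge modules
\[
\gr^W\psi_{f,\lambda}\C_J[g]\;\cong\;\bigoplus_{\mu\neq0}\ \bigoplus_{d\ge1}\ \bigoplus_{j=0}^{d-1}
\IC\bigl(\overline{W^{q\mu}},L_\mu\bigr)\Bigl(\tfrac{d-u(q\mu)}2-j\Bigr)^{\oplus n_\mu(d)} .
\]
Here $\mu\in A_0$ is weakly increasing, and $L_\mu$ is a rank one local system of type $(0,0)$ on $W^{q\mu}$ with $L_\mu^{\otimes q}$ trivial. The summands with fixed $\mu$ and $d$ form $n_\mu(d)$ Jordan blocks of size $d$ for the monodromy.
\end{theorem}

The multiplicities depend on neither $g$ nor $\lambda$. For $k=2$ only one term survives, which explains the simple form of Brogan's theorem. For $k\ge3$ and $g\ge 4$ the nearby cycles are no longer pure.

\begin{corollary}\label{cor:jump}
Let $q\ge1$ and put $r=(k-1)(q-1)$.
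\begin{enumerate}
\item The primitive $q$-th roots of unity are monodromy eigenvalues of $\Theta$ if and only if $g>2r$.
\item Let $\alpha\in(0,1]$ have denominator $q$. Then $\tilde I_p((\alpha+\epsilon)\Theta)\ne\tilde I_p(\alpha\Theta)$ for $0<\epsilon\ll1$ if and only if $g>2r$ and $p\ge r$.
\end{enumerate}
In particular, all jumping numbers $p+\alpha$ are integers if $g\le2k-2$. If $g\ge 2k-1$, the smallest one that is not an integer is $k-\frac12$.
\end{corollary}

Several ideas in the proofs come from elsewhere. The recursion in Section 2.4 adapts to bundles on $\PP^1$ the Hecke recursions for motivic Chern classes of Schubert cells \cite{AMSS} and for their twisted versions \cite{KW2}. In Section 3, the reduction of twisted sheaves to an integral Weyl group follows a method of Lusztig and of Kashiwara--Tanisaki \cite{KT,LuY}. The link between standard sheaves and nearby cycles is that of Beilinson--Bernstein \cite{BB}. Generality of $\pi$ enters only through Larson's theorem, and we make no claim about special covers.

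\section{Hodge ideals of theta divisors}

\subsection{Bundles on the projective line}
Let $\Bun_\delta$ be the smooth stack of bundles $E$ of rank $k$ and degree $\delta$ on $\PP^1$. It has one point for each weakly increasing $\mu\in A_\delta$, and the corresponding stratum has codimension $u(\mu)$. Define
\[
\Phi:\Pic^{g-1+\delta}(C)\to\Bun_\delta,\qquad L\mapsto\pi_*L\otimes\cO(1),
\]
using a Poincar\'e bundle normalized at a point of $C$.

\begin{theorem}[{Larson \cite[Theorem 1.2 and Section 4]{Lar}}]\label{thm:larson}
The map $H^1(C,\cO_C)\to H^1(\PP^1,\End\pi_*L)$ is surjective for every line bundle $L$. Equivalently, $\Phi$ is smooth. Its image consists of the strata with $u(\mu)\le g$.
\end{theorem}

For $k=2$ smoothness is elementary. If $\pi_*L=\cO(a)\oplus\cO(b)$ with $a\le b$, the component $\pi_*\cO_C\to\mathcal Hom(\cO(b),\cO(a))$ is nonzero because $C$ is irreducible, so it is surjective on $H^1$.

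Let $\cD=\det R\Gamma(E(-1))^{-1}$. For $\delta=0$ this line bundle has a canonical section $\theta$, which is invertible exactly on the open stratum. The divisor of $\Phi^*\theta$ is $\Theta$.

Each stack below has finitely many strata of any given codimension, and it is an increasing union of open quotient stacks of finite type. Statements about a fixed cohomological degree or a fixed stratum are to be read on a sufficiently large such open substack.

\subsection{Chains of bundles}
Let $\cP\to\Bun_\delta$ be the flag bundle of chains
\[
E=E_0\subset E_1\subset\dots\subset E_k=E(\infty)
\]
with quotients of length one. Extend each chain by $E_{j+k}=E_j(\infty)$. The quotients $\cG_j=E_j/E_{j-1}$ are line bundles on $\cP$, and a local coordinate at $\infty$ identifies $\cG_{j+k}$ with $\cG_j$.

Forgetting the $E_j$ with $j\equiv i$ defines a $\PP^1$-bundle $\rho_i:\cP\to\cQ_i$, namely the bundle of lines in $E_{i+1}/E_{i-1}$. Its relative tangent bundle is $T_i=\cG_{i+1}\otimes\cG_i^{-1}$. On its fibers $\cG_i$ has degree $-1$, $\cG_{i+1}$ has degree $1$, and the other $\cG_j$ have degree $0$. The degree of $\cD$ is $1$ if $i=0$ and is $0$ otherwise.

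For $a\in A_\delta$ consider the chain
\[
E_j=\bigoplus_{l\le j}\cO(a_l+1)\oplus\bigoplus_{l>j}\cO(a_l),\qquad 0\le j\le k.
\]
Let $Z_a\subset\cP$ be the stratum of chains isomorphic to it, and let $\ell(a)$ be its codimension. Put
\[
\cL_a=\cD\otimes\cG_1^{a_1}\otimes\dots\otimes\cG_k^{a_k}.
\]
This line bundle has degree $m_i(a)$ on the fibers of $\rho_i$.

\begin{lemma}\label{lem:strata}
\leavevmode
\begin{enumerate}
\item $\cP$ is the disjoint union of the $Z_a$. The automorphism group of a chain is an extension of $\mathbb G_m^k$, with characters $\cG_1,\dots,\cG_k$, by a unipotent group.
\item $\cL_a$ has a trivialization $\theta_a$ on $Z_a$, unique up to a scalar.
\item If $m_i(a)=0$, then $Z_a$ is a union of fibers of $\rho_i$. If $m_i(a)>0$, then $Z_{s_ia}$ is a section of $\rho_i$ over $\rho_i(Z_a)$, and $Z_a$ is its complement. In the latter case $\ell(s_ia)=\ell(a)+1$.
\end{enumerate}
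\end{lemma}

\begin{proof}
The automorphisms of $\bigoplus\cO(\mu_i)$ act on the fiber at $\infty$ through the full stabilizer of the Harder--Narasimhan flag. By the Bruhat decomposition, the orbits on complete flags correspond to the distinct rearrangements of $\mu$. The endomorphism algebra of a chain surjects onto $\prod_j\End(\cG_j)=\C^k$. An element of the kernel is nilpotent at $\infty$, hence nilpotent, since its characteristic polynomial is constant. This proves (1).

The element $(z_1,\dots,z_k)$ of the torus acts on $\cD$ by $\prod z_j^{-a_j}$, so it acts trivially on $\cL_a$. This proves (2).

For (3), the plane $E_{i+1}/E_{i-1}$ comes from two summands that have degrees $a_i$ and $a_{i+1}$ in $E_{i-1}$. If $a_i\le a_{i+1}$, choose a map $\phi$ from the first to the second that is invertible at $\infty$. The automorphisms $1+z\phi$ preserve all $E_j$ with $j\not\equiv i$. They act transitively on the lines different from that of the second summand. The remaining line gives the chain indexed by $s_ia$, which equals $a$ exactly when $m_i(a)=0$.
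\end{proof}

It follows that $Z_o$ is the open stratum. For weakly increasing $\mu$, the stratum $Z_\mu$ is dense in the preimage of the stratum $\mu$ of $\Bun_\delta$, so $\ell(\mu)=u(\mu)$. For $\delta=0$ we take $\theta_0=\theta$.

Let $\Lambda$ be the free abelian group on $\cD,\cG_1,\dots,\cG_k$. If $\cL\in\Lambda$ has degree $m$ on the fibers of $\rho_i$, put $s_i\cL=\cL\otimes T_i^{-m}$. Then $s_i\cL_a=\cL_{s_ia}$. On $\cP\times_{\cQ_i}\cP$, with diagonal $S$, we have
\begin{equation}\label{eq:diag}
\mathrm{pr}_1^*\cL\cong\mathrm{pr}_2^*(s_i\cL)\otimes\cO(mS).
\end{equation}
Indeed, $\cO(S)=\mathrm{pr}_1^*\cG_{i+1}\otimes\mathrm{pr}_2^*\cG_i^{-1}$, and $\cL\otimes\cG_{i+1}^{-m}$ is pulled back from $\cQ_i$.

\subsection{Integration over the Jacobian}
We work in the ring $\prod_jH^{2j}(\cP,\Q(t))$. Put
\[
x_j=c_1(\cG_j),\qquad \beta_i=c_1(T_i)=x_{i+1}-x_i,\qquad \vartheta=c_1(\cD).
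\]
The symbol $\equiv$ between classes denotes congruence modulo the ideal $(x_1,\dots,x_k)$. Define
\[
\partial_i=\rho_i^*\rho_{i*},\qquad\partial=\sum_{i\in\Z/k}\partial_i .
\]
Every class is uniquely of the form $\xi=\xi_0+\xi_1\beta_i$ with $\xi_0,\xi_1$ pulled back from $\cQ_i$, and then $\partial_i\xi=2\xi_1$. The class $\beta_i^2$ is also pulled back from $\cQ_i$. Hence, for any power series $F$,
\begin{equation}\label{eq:leibniz}
\begin{gathered}
\partial_i^2=0,\qquad \partial_i(\xi\eta)\equiv(\partial_i\xi)\eta+\xi\,\partial_i\eta,\\
\partial_i\bigl(\xi F(\beta_i)\bigr)\equiv F(0)\,\partial_i\xi+2F'(0)\,\xi .
\end{gathered}
\end{equation}
The degrees on the fibers give $\partial x_j=0$ and $\partial\vartheta=1$. So $\partial$ preserves the ideal $(x_1,\dots,x_k)$ and induces a derivation of the quotient ring, although the individual $\partial_i$ do not preserve this ideal.

\begin{proposition}\label{prop:int}
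For $\xi\in H^{2g}(\Bun_\delta,\Q)$ we have $\int\Phi^*\xi=\partial^g\xi$, where on the right $\xi$ is pulled back to $\cP$.
\end{proposition}

\begin{proof}
The ring $H^*(\Bun_\delta,\Q)$ is generated by the K\"unneth components of the Chern character of the universal bundle \cite{AB,HS}. By Riemann--Roch these are the classes $\ch_j(E|_\infty)$ and $\eta_j=\ch_jR\Gamma(E(-1))$ for $j\ge1$. Here $\eta_1=-\vartheta$. We may assume that $\xi$ is a monomial in these generators.

The bundle $\Phi^*(E|_\infty)$ is filtered by topologically trivial line bundles, and the Picard complex $\Phi^*R\Gamma(E(-1))$ has Chern character $\delta-[\Theta]$ \cite[Chapter VIII]{ACGH}. So the left side is $g!$ for $\xi=\vartheta^g$ and zero for all other monomials.

On the right side, $\partial^g\vartheta^g=g!$. We have $\partial_i\eta_j=0$ for $i\ne0$. Since $E_{-1}$ is pulled back from $\cQ_0$, we have $\partial_0\eta_j=\partial_0(x_0^j/j!)\equiv0$ for $j\ge2$. Hence $\partial$ preserves the ideal generated by the $x_j$ and the $\eta_j$ with $j\ge 2$. This ideal contains every other monomial and is zero in degree $0$.
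\end{proof}

\subsection{Characteristic classes of the strata}
Fix $\alpha\in\Q_{\ge0}$ and define power series
\[
Q(x)=\frac{x(1-te^{-x})}{1-e^{-x}},\qquad R_\varepsilon(x)=\frac{(1-t)e^{(\varepsilon-1)x}}{1-te^{-x}} .
\]
Let $\nu:Y\to\overline{Z_a}\subset\cP$ be a resolution that is an isomorphism over $Z_a$ and whose boundary $B=\sum B_j$ has simple normal crossings. View $\theta_a$ as a rational section of $\nu^*\cL_a$. Put $D=\alpha\operatorname{div}(\theta_a)$ and $\lceil D\rceil-D=\sum\varepsilon_jB_j$. Define
\[
\sigma_a=\nu_*\Bigl(Q(T_\nu)\prod_jR_{\varepsilon_j}(B_j)\Bigr),
\]
where $Q(T_\nu)$ is the multiplicative class of the virtual bundle $T_Y-\nu^*T_\cP$.

After base change to a variety $X$ smooth over $\cP$, the residue sequence for $\Omega^1_Y(\log B)$ gives
\begin{equation}\label{eq:log}
\sigma_a\cdot Q(T_X)=\nu_*\Bigl(\sum_j(-t)^j\ch\bigl(\Omega_Y^j(\log B)(\lceil D\rceil-B)\bigr)\,e^{-D}\td(Y)\Bigr).
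\end{equation}
By Riemann--Roch, the right side is $e^{-\alpha c_1(\cL_a)}\td(X)$ times the Chern character of the twisted motivic Chern class of Koncki and Weber. That class does not depend on the resolution \cite[Section 4]{KW1}. The cohomology of a quotient stack in any bounded range of degrees injects into that of a suitable $X$. Therefore $\sigma_a$ does not depend on $Y$. Its component of degree zero is $1$ if $a=o$ and $0$ otherwise.

\begin{proposition}\label{prop:rec}
Let $\Delta_\alpha=\Delta+(1-t)(\kappa_\alpha-\alpha)$. Then
\[
(1-t)\,\partial\sigma_a\equiv\sum_b\Delta_\alpha(b,a)\,\sigma_b .
\]
\end{proposition}

\begin{proof}
If $m_i(a)=0$, then $Z_a$ and $\cL_a$ are pulled back from $\cQ_i$. So is $\sigma_a$, and $\partial_i\sigma_a=0$.

Suppose that $m=m_i(a)>0$. Put $a'=s_ia$, $\beta=\beta_i$ and $\varepsilon=\lceil\alpha m\rceil-\alpha m$. Choose a resolution $\nu':Y'\to\overline{Z_{a'}}$ as above, with divisors $B'$ and $D'$. Let $Y=\cP\times_{\cQ_i}Y'$, with projections $\nu:Y\to\cP$ and $\tau:Y\to Y'$. The $\PP^1$-bundle $\tau$ has a tautological section $S$. By Lemma \ref{lem:strata}(3), $\nu$ is a resolution of $\overline{Z_a}$ of the required kind, with boundary $\tau^*B'+S$. By \eqref{eq:diag} and the uniqueness of $\theta_a$, we have $D=\tau^*D'+\alpha mS$. Also $T_\nu=\tau^*(T_{\nu'}+\nu'^*T_i)$.

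Since $[S]^2=[S]\cdot\nu^*\beta$, we can write
\[
R_\varepsilon(S)=1+[S]\cdot\nu^*\frac{R_\varepsilon(\beta)-1}{\beta}.
\]
Base change gives $\nu_*\tau^*=\partial_i\nu'_*$, and $\nu_*([S]\cdot\tau^*\xi)=\nu'_*\xi$. It follows that
\begin{equation}\label{eq:exact}
\partial_i\bigl(\sigma_{a'}Q(\beta)\bigr)=\sigma_a+\gamma(\beta)\,\sigma_{a'},
\end{equation}
where
\[
\gamma(x)=Q(x)\frac{1-R_\varepsilon(x)}x=1-(1-t)\frac{e^{\varepsilon x}-1}{e^x-1}.
\]
The first Taylor coefficients are
\begin{gather*}
Q(0)=1-t,\qquad 2Q'(0)=1+t,\\
\gamma(0)=1-(1-t)\varepsilon,\qquad 2\gamma'(0)=(1-t)\varepsilon(1-\varepsilon).
\end{gather*}
Reducing \eqref{eq:exact} by means of \eqref{eq:leibniz}, we get
\begin{equation}\label{eq:down}
(1-t)\,\partial_i\sigma_{a'}\equiv\sigma_a-\bigl(t+(1-t)\varepsilon\bigr)\sigma_{a'} .
\end{equation}
If instead we first apply $\partial_i$ to \eqref{eq:exact} and then reduce, we get
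\[
\partial_i\sigma_a\equiv-\gamma(0)\,\partial_i\sigma_{a'}-2\gamma'(0)\,\sigma_{a'}.
\]
Substitute \eqref{eq:down} and use $\gamma(0)\bigl(t+(1-t)\varepsilon\bigr)=t+(1-t)^2\varepsilon(1-\varepsilon)$. The result is
\begin{equation}\label{eq:up}
(1-t)\,\partial_i\sigma_a\equiv t\,\sigma_{a'}-\bigl(1-(1-t)\varepsilon\bigr)\sigma_a .
\end{equation}

Now fix any $a$ and sum over $i$, using \eqref{eq:down} or \eqref{eq:up} according to the sign of $m_i=m_i(a)$. The off-diagonal coefficients are those of $\Delta$. The coefficient of $\sigma_a$ is
\[
\Delta(a,a)+(1-t)\sum_i\sgn(m_i)\bigl(\lceil\alpha|m_i|\rceil-\alpha|m_i|\bigr).
\]
This equals $\Delta_\alpha(a,a)$ because $\sum_im_i=1$.
\end{proof}

\subsection{Computing the Hilbert polynomials}
Modulo $(x_1,\dots,x_k)$, the operator $\partial$ is a derivation with $\partial\vartheta=1$. Iterating Proposition \ref{prop:rec} and taking the component of degree zero gives, for $w\in\Q$,
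\begin{equation}\label{eq:master}
(1-t)^g\bigl[\partial^g(\sigma_ae^{-w\vartheta})\bigr]_0=\bigl(\Delta_\alpha-(1-t)w\bigr)^g(o,a).
\end{equation}
Note also that $Q(T_X)=(1-t)^g$ when $X$ is a component of $\Pic(C)$.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Take $\alpha=0$, and define a class $\sigma$ for the stratum $\mu$ of $\Bun_\delta$ by the same formula as $\sigma_a$. For $\alpha=0$, \eqref{eq:log} is the image of the motivic Chern class, which is additive \cite{BSY}. So the pullback of $\sigma$ to $\cP$ is the sum of the $\sigma_a$ over the rearrangements $a$ of $\mu$.

As $\Phi$ is smooth, a resolution of the closure of the stratum pulls back to a smooth compactification $Y$ of $W^\mu$ with normal crossing boundary $B$. By \eqref{eq:log},
\[
(1-t)^g\int\Phi^*\sigma=\sum_j(-t)^j\chi\bigl(Y,\Omega^j_Y(\log B)(-B)\bigr)=h_{W^\mu}(t).
\]
Apply Proposition \ref{prop:int} and \eqref{eq:master} with $w=0$.
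\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilb}]
Take $\delta=0$. The stratum $Z_0$ and the section $\theta_0$ are pulled back from $\Bun_0$, hence so is $\sigma_0$. Pull back a log resolution of $(\Bun_0,\theta)$ along $\Phi$. This gives a log resolution $\nu:Y\to J$ of $\Theta$, with $D=\alpha\nu^*\Theta$. Combine \eqref{eq:log}, Proposition \ref{prop:int} and \eqref{eq:master} with $w=y-\alpha$:
\[
\sum_j(-t)^j\chi\bigl(\Omega^j_Y(\log B)(\lceil D\rceil-B-y\nu^*\Theta)\bigr)=(-M)^g(0,0).
\]
By Serre duality on $Y$,
\begin{equation}\label{eq:serre}
\sum_j(-t)^j\chi\bigl(\Omega^{g-j}_Y(\log B)(y\nu^*\Theta-\lceil D\rceil)\bigr)=M^g(0,0).
\end{equation}

Put $F_p=I_p(\alpha\Theta)\otimes\cO_J(p\Theta)$ and $F_{-1}=0$. By the birational description of Hodge ideals \cite[Theorem 8.1]{MP19}, the sheaf $\omega_J\otimes F_p/F_{p-1}$ is the derived direct image under $\nu$ of a complex whose term in degree $-j$ is
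\[
\Omega_Y^{g-j}(\log B)(-\lceil D\rceil)\otimes\nu^*\operatorname{Sym}^{p-j}T_J .
\]
This description uses a local equation of $\Theta$. Changing the equation by a unit conjugates the filtered complex by a power of that unit, which is the identity on graded pieces. So the description holds globally. Since $T_J$ is trivial, \eqref{eq:serre} gives
\[
\sum_p\chi\bigl((F_p/F_{p-1})(y\Theta)\bigr)t^p=(1-t)^{-g}M^g(0,0).
\]
Dividing by $1-t$ proves the formula for Hodge ideals.

It remains to compare the two kinds of ideals; see also \cite{DY}. Let $V^\alpha\subset\cO_J(*\Theta)[s]f^s$ be the $V$-filtration, indexed so that $s+\alpha$ is nilpotent on $\gr_V^\alpha$. Let $V^\alpha_p$ be the part of degree at most $p$ in $s$. As a subsheaf of $\cO_J(*\Theta)[s]$ it is coherent and independent of $f$. By definition,
\begin{equation}\label{eq:hmi}
\tilde I_p(\alpha\Theta)\otimes\cO_J(p\Theta)=V^\alpha_p/V^\alpha_{p-1}.
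\end{equation}
Evaluation at $s=-\alpha$ maps $V_p^\alpha$ onto $F_p$ \cite[Theorem A]{MP20}. Its kernel is $(s+\alpha)V^\alpha_{p-1}$, because $s+\alpha$ is invertible on $\gr_V^{\alpha'}$ for $\alpha'\ne\alpha$. Hence $F_p$ and \eqref{eq:hmi} have the same class in $K_0(J)$.
\end{proof}

\begin{example}
For $k=2$ the set $A_0$ is a path with vertices $0,1,2,\dots$, and $\kappa_\alpha(j)=\lceil\alpha(j+1)\rceil-\lceil\alpha j\rceil$. Let $g=3$ and $y=1$. Then $M^3(0,0)$ equals $1+4t$ for $0<\alpha\le\frac12$, and $1+3t+t^2$ for $\frac12<\alpha\le1$. Trivial ideals would give $1+4t+t^2$. So $I_p(\alpha\Theta)$ has colength $\binom{p+1}3$ in the first range and $\binom{p+2}3$ in the second. These are the colengths of $\mathfrak m^{p-1}$ and $\mathfrak m^p$ at the node of $\Theta$.
\end{example}

\begin{example}
For $k=3$ and $g=5$, Theorem \ref{thm:genus} gives $h=2$ for $\mu=(-2,0,2)$, and $h=-6-4t$ for $\mu=(-2,1,1)$. This agrees with \cite[Example 1.1]{Lar}: the first locus consists of two points, and the second is a copy of $C$ with these points removed.
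\end{example}

\section{Nearby cycles of theta divisors}

\subsection{Twisted Hodge modules}
From now on $\delta=0$, and $c$ is a fixed rational number with denominator $q$. We use mixed Hodge modules with complex coefficients. Those that occur are summands of complexifications of Saito's modules, so the six functors and the theory of weights \cite{Sai} apply.

A module on a smooth stack is a compatible system of modules on its smooth charts. We only take direct images along representable maps. These commute with smooth base change, so they act on Grothendieck groups. On stacks we normalize shifts so that the constant sheaf is perverse of weight $0$. Let $\DD$ be $R\mathcal Hom(-,\C)$ followed by complex conjugation. Smooth pullback is then exact, preserves weights, and commutes with $\DD$. For an invertible function $\phi$, let $\phi^c$ be the rank one local system spanned by the branches of its $c$-th power, with Hodge type $(0,0)$.

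Let $\tilde\cP\to\cP$ be the torus bundle of generators of $\cD,\cG_1,\dots,\cG_k$. A local section of any $\cL\in\Lambda$ is a function on $\tilde\cP$. Let $\chi=c\cL\in\Lambda\otimes\Q/\Z$. We call a module on $\tilde\cP$ \textbf{$\chi$-twisted} if, locally over $\cP$, it has the form $K_0\otimes\phi^c$, with $K_0$ pulled back from $\cP$ and $\phi$ a generator of $\cL$. This property passes to subquotients and is preserved by $\DD$. Let $\mathbf K_\chi$ be the Grothendieck group of $\chi$-twisted modules.

By Lemma \ref{lem:strata}, the preimage $\tilde Z_a$ of $Z_a$ is the quotient of $\mathbb G_m$, with coordinate $\theta_a$, by a unipotent group acting trivially. Hence a $\chi$-twisted module has zero stalks on $\tilde Z_a$ unless $\chi=c\cL_a$. If $\chi=c\cL_a$, the pure twisted variations on $\tilde Z_a$ are $\theta_a^c\otimes H$ with $H$ a constant Hodge structure. Let $S_a$ and $\IC_a$ be the extension by zero and the intermediate extension of $\theta_a^c[-\ell(a)]$. Then $\IC_a$ has weight $-\ell(a)$ and $\DD\IC_a=\IC_a(-\ell(a))$.

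Let $\mathbf R=\Z[v^{\pm1},z^{\pm1}]$, with the involution $\bar v=v^{-1}$, $\bar z=z$. For a complex $H$ of mixed Hodge structures put
\[
e(H)=\sum_{i,p,p'}(-1)^i\,h^{p,p'}(\mathcal H^iH)\,v^{-p-p'}z^{p-p'} .
\]
Thus $e(H(1))=v^2e(H)$ and $e(\DD H)=\overline{e(H)}$. For $\chi=c\cL_a$ define two additive maps $\mathbf K_\chi\to\mathbf R$ by
\[
N_a(K)=(-v)^{\ell(a)}e(K_a),\qquad P_a(K)=v^{\ell(a)}e([K:\IC_a]).
\]
Here $K_a$ is the stalk at a point of $\tilde Z_a$, and $[K:\IC_a]$ is the virtual Hodge structure by which $\IC_a$ is multiplied in the class of $K$. For any functional $\Psi$ put $\bar\Psi(K)=\overline{\Psi(\DD K)}$.

\begin{lemma}\label{lem:triang}
We have $\bar P_b=P_b$, and $P_b-N_b$ is a linear combination, with coefficients in $v\Z[v,z^{\pm1}]$, of the $N_a$ with $c\cL_a=c\cL_b$ and $\ell(a)<\ell(b)$.
\end{lemma}

\begin{proof}
The first claim follows from the formula for $\DD\IC_b$. Filtering $K$ by strata gives
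\[
P_b=\sum_av^{-\ell(a)}P_b(S_a)\,N_a ,
\]
where only those $a$ with $Z_b\subset\overline{Z_a}$ contribute. The complex $S_a$ has weights at most $-\ell(a)$ and lies in perverse degrees at most $0$. Its zeroth perverse cohomology has no quotient supported on the boundary. Hence, apart from one copy of $\IC_a$, all constituents of its perverse cohomology have weight less than $-\ell(a)$. A constituent of weight $w$ contributes to $P_b$ with the factor $v^{-w}$. This proves the second claim.
\end{proof}

Let $\mathbf N_\chi$ be the $\mathbf R$-span of the $N_a$ with $c\cL_a=\chi$, and let $\mathbf N=\bigoplus_\chi\mathbf N_\chi$. By the lemma, $\mathbf N$ has the two bases $(N_a)_{a\in A_0}$ and $(P_a)_{a\in A_0}$, and each $\mathbf N_\chi$ is stable under the involution. Also $N_0=P_0$ is invariant.

\subsection{Hecke operators}
The next proposition determines the involution of $\mathbf N$.

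\begin{proposition}\label{prop:hecke}
Define an $\mathbf R$-linear operator $H_i$ on $\mathbf N$ by \eqref{eq:hecke} if $q\mid m_i(a)$, and by $N_aH_i=N_{s_ia}$ if $q\nmid m_i(a)$. Then $H_i$ commutes with the involution.
\end{proposition}

\begin{proof}
Fix $\chi=c\cL_a$ and put $m=m_i(a)$. Every $b$ with $c\cL_b=\chi$ has $m_i(b)\equiv m\pmod q$. We will use that $e(R\Gamma_c(\mathbb A^1,G))=v^{-2}e(G_x)$ for a complex $G$ with locally constant cohomology. This holds because a pure variation on $\mathbb A^1$ is constant.

\medskip\noindent\textbf{Case 1: $q$ divides $m$.}
Then $\chi=c\cL'$, where $\cL'=\cL_a\otimes\cG_{i+1}^{-m}$ is pulled back from $\cQ_i$. Let $\phi$ be a local generator of $\cL'$ on $\cQ_i$, and define
\[
U(K_0\otimes\phi^c)=(\rho_i^*\rho_{i*}K_0)\otimes\phi^c .
\]
By the projection formula this is independent of $\phi$, so $U$ acts on $\mathbf K_\chi$. As $\rho_i$ is smooth and proper of relative dimension one, $\DD UK=U\DD K(1)[2]$. Therefore $\Psi\mapsto v\,\Psi\circ U$ commutes with the involution.

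The stalks of $UK$ are the cohomology of the fibers of $\rho_i$, which are described by Lemma \ref{lem:strata}(3). If $m_i(b)=0$, then $N_b\circ U=(1+v^{-2})N_b$. If $m_i(b)>0$ and $b'=s_ib$, then
\[
e((UK)_b)=e((UK)_{b'})=v^{-2}e(K_b)+e(K_{b'}).
\]
Since $\ell(b')=\ell(b)+1$, this says
\[
N_b\circ U=v^{-2}N_b-v^{-1}N_{b'},\qquad N_{b'}\circ U=N_{b'}-v^{-1}N_b .
\]
In all cases $\Psi H_i=(v+v^{-1})\Psi-v\,\Psi\circ U$ on $\mathbf N_\chi$, which proves the claim.

\medskip\noindent\textbf{Case 2: $q$ does not divide $m$.}
Put $\chi'=c\cL_{s_ia}$. Then $\chi-\chi'=cm\,T_i\ne0$ in $\Lambda\otimes\Q/\Z$. Let $\mathrm{pr}_1,\mathrm{pr}_2$ be the projections of the complement of the diagonal in $\cP\times_{\cQ_i}\cP$. On this complement, \eqref{eq:diag} identifies $\mathrm{pr}_1^*\cL_a$ with $\mathrm{pr}_2^*\cL_{s_ia}$. We therefore have a map
\[
U=\mathrm{pr}_{1!}\mathrm{pr}_2^*:\mathbf K_{\chi'}\to\mathbf K_\chi .
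\]
Concretely, let $\phi$ and $\phi'$ be local generators of $\cL_a$ and $\cL_{s_ia}$ on the first and second factor, and let $K=K_0\otimes\phi'^c$. One pushes forward $\mathrm{pr}_2^*K_0\otimes(\phi'/\phi)^c$ and tensors the result with $\phi^c$.

Let $w$ be a local equation of the diagonal. By \eqref{eq:diag}, $\phi'/\phi$ is a unit times $w^{m}$. The map $(\mathrm{pr}_2,w)$ to $\cP\times\mathbb A^1$ is \'etale near the diagonal. So, up to a local system that extends across the diagonal, the object being pushed forward is $K_0\boxtimes w^{cm}$. Since $cm\notin\Z$, its $!$- and $*$-extensions across the diagonal agree. Thus $\mathrm{pr}_{1!}$ may be replaced by $\mathrm{pr}_{1*}$, and again $\DD UK=U\DD K(1)[2]$.

Let $c\cL_b=\chi$. A $\chi'$-twisted $K$ has zero stalks on $\tilde Z_b$. So $(UK)_b$ is the compactly supported cohomology of the intersection of $Z_{s_ib}$ with a fiber of $\rho_i$. If $m_i(b)>0$, this intersection is a point and $\ell(s_ib)=\ell(b)+1$. If $m_i(b)<0$, it is an affine line and $\ell(s_ib)=\ell(b)-1$. In both cases $-v\,N_b\circ U=N_{s_ib}$. Hence $\Psi H_i=-v\,\Psi\circ U$ on $\mathbf N_\chi$, and this commutes with the involution.
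\end{proof}

\subsection{Multiplying splitting types by $q$}
We are interested in the twist $\chi=c\cD$. The equality $c\cL_a=c\cD$ holds exactly when $a\in qA_0$.

\begin{proposition}\label{prop:dilate}
For $b\in A_0$ we have $P_{qb}=\sum_an_{a,b}\,N_{qa}$. In particular, $P_{qb}(S_0)=n_{0,b}$.
\end{proposition}

\begin{proof}
Define $\iota:\mathbf A\to\mathbf N_{c\cD}$ by $\iota(N_a)=N_{qa}$. We first show that $\iota$ commutes with the involutions. For $1\le i<k$ we have $m_i(qa)=q\,m_i(a)$ and $s_i(qa)=q\,s_ia$, so $\iota$ commutes with $H_i$.

To treat $i=0$, put $r=(k-1)(q-1)$. Apply $s_0,s_1,\dots,s_{r-1}$ in this order, with indices read modulo $k$, to a sequence $x=qa$. This moves the entry $x_0=x_k-1$ to the right, past the entries
\[
x_1+h,\ \dots,\ x_{k-1}+h\qquad(h=0,\dots,q-2).
\]
At each step the relevant difference $m_i$ is congruent to $h+1$ modulo $q$, so it is not divisible by $q$. Call the resulting sequence $x^\sharp$. Its entries in positions $r$ and $r+1$ are $x_k-1$ and $x_1+q-1$. Therefore
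\[
m_r(x^\sharp)=x_1-x_k+q=q\,m_0(a),\qquad s_r(x^\sharp)=(q\,s_0a)^\sharp .
\]
It follows that
\[
\iota(N_aH_0)=\iota(N_a)\,H_0H_1\cdots H_{r-1}\,H_r\,H_{r-1}\cdots H_1H_0 .
\]
By induction on $\ell$, the module $\mathbf A$ is spanned by the invariant elements $N_0H_{i_1}\cdots H_{i_l}$. By Proposition \ref{prop:hecke} their images under $\iota$ are invariant. So $\iota$ commutes with the involutions.

Now $\iota(\underline N_b)-P_{qb}$ is invariant. By Lemma \ref{lem:triang} its coefficients in the basis $(N_{qa})$ lie in $v\Z[v,z^{\pm1}]$. The same then holds in the basis $(P_{qa})$, because the change of basis is unitriangular over $\Z[v,z^{\pm1}]$. The latter coefficients are invariant, so they vanish. Finally, $N_a(S_0)$ is $1$ for $a=0$ and $0$ otherwise.
\end{proof}

\subsection{The main theorem}
By Theorem \ref{thm:larson}, the following statement contains Theorem \ref{thm:psi}.

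\begin{theorem}\label{thm:main}
Let $X$ be a smooth variety of dimension $g$ and $\Phi:X\to\Bun_0$ a smooth morphism. Let $\phi$ be a generator of $\Phi^*\cD$, and write $\Phi^*\theta=f\phi$. Let $X^\mu$ be the preimage of the stratum $\mu$. If $\lambda$ is a primitive $q$-th root of unity, then
\[
\gr^W\psi_{f,\lambda}\C_X[g]\cong\bigoplus_{d\ge1}\bigoplus_{j=0}^{d-1}G_d(-j),\qquad
G_d=\bigoplus_{\mu\ne0}\IC\bigl(\overline{X^{q\mu}},L_\mu\bigr)\Bigl(\tfrac{d-u(q\mu)}2\Bigr)^{\oplus n_\mu(d)} .
\]
Here $L_\mu$ has rank one and type $(0,0)$, and $L_\mu^{\otimes q}$ is trivial. The summands with a given $d$ form the Jordan blocks of size $d$.
\end{theorem}

\begin{proof}
Let $\jmath$ be the inclusion of $\{f\ne0\}$. For a suitable $c$ with denominator $q$, the module $\psi=\psi_{f,\lambda}\C_X[g]$ is the unipotent nearby cycle module of $f^c[g]$. Let $\mathsf N$ be the logarithm of the unipotent part of the monodromy. We use two standard facts \cite{BB,Sai}. First, the weight filtration of $\psi$ is the monodromy filtration of $\mathsf N$ centered at $g-1$. Second, there is an exact sequence of mixed Hodge modules
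\[
0\to\ker\mathsf N\to\jmath_!f^c[g]\to\jmath_{!*}f^c[g]\to0 .
\]
Together with the Lefschetz decomposition, they give the asserted Jordan block decomposition with
\[
G_d=\gr^W_{g-d}\ker\mathsf N=\gr^W_{g-d}\bigl(\jmath_!f^c[g]\bigr),\qquad d\ge1 .
\]

It remains to compute these graded pieces. Let $X'=X\times_{\Bun_0}\tilde\cP$. It is smooth over $\tilde\cP$, and it is smooth and surjective with connected fibers over $X$. On $X'$ we have $\theta_0=f\phi$. So the pullback of $S_0$ is the pullback of $\jmath_!f^c$ tensored with $\phi^c$.

By Proposition \ref{prop:dilate}, $P_{qb}(S_0)=\sum_dn_b(d)v^d$. The variable $z$ does not occur, so all multiplicity spaces are of Tate type. Since $S_0$ is perverse and pure modules are semisimple, we obtain
\[
\gr^W_{-d}S_0\cong\bigoplus_{b\in A_0}\IC_{qb}\Bigl(\tfrac{d-\ell(qb)}2\Bigr)^{\oplus n_b(d)} .
\]
Pull this back to $X'$ and tensor with $\phi^{-c}$. Pullback from $X$ to $X'$ is fully faithful on Hodge modules, and its image is closed under subquotients. So every summand descends to $X$. Its support is then a union of fibers of $X'\to X$, which forces $b$ to be a weakly increasing sequence $\mu$. In that case $\ell(q\mu)=u(q\mu)$. The summand descends to the intersection complex of a rank one local system $L_\mu$ on $X^{q\mu}$ whose pullback is $(\theta_{q\mu}/\phi)^c$. The $q$-th power of this pullback is trivial, hence so is $L_\mu^{\otimes q}$.
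\end{proof}

\subsection{Eigenvalues and jumping numbers}

\begin{proof}[Proof of Corollary \ref{cor:jump}]
A nonzero weakly increasing $\mu\in A_0$ has $\mu_k-\mu_1\ge2$. Hence
\begin{equation}\label{eq:codim}
u(q\mu)-u(\mu)=(q-1)\sum_{i<j}(\mu_j-\mu_i)\ge(q-1)(k-1)(\mu_k-\mu_1)\ge2r .
\end{equation}
Equality holds for $\mu^\circ=(-1,0,\dots,0,1)$. This type has $u(\mu^\circ)=1$, and $n_{0,\mu^\circ}=v$ because $\underline N_{\mu^\circ}=N_0H_0$. If $g\le2r$, every $W^{q\mu}$ with $\mu\ne0$ is empty. If $g>2r$, the type $\mu^\circ$ contributes to Theorem \ref{thm:psi}. This proves (1).

By \eqref{eq:hmi}, the ideal $\tilde I_p$ jumps at $\alpha$ exactly when the filtration of $\gr_V^\alpha$ by degree in $s$ has a nonzero $p$-th graded piece. In the convention for left $D$-modules, this piece is $\gr^F_{p+1}\psi_{f,\lambda}$ with $\lambda=e^{-2\pi i\alpha}$. The functor $\gr^F$ is exact on mixed Hodge modules, so we may examine the summands in Theorem \ref{thm:psi} one at a time.

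A summand $\IC(L)(-w)$ with support of codimension $u\ge1$ has $\gr^F_{p+1}\ne0$ if and only if $p+1\ge u-w$. At a general point of the support this is the formula for a closed embedding. The lower pieces vanish everywhere by the strict support condition. For fixed $\mu$ and $d$, the least value of $p$ occurs for $j=d-1$, and it equals $\frac12(u(q\mu)-d)$. The usual degree bound for Kazhdan--Lusztig polynomials gives $d\le\ell(\mu)=u(\mu)$. So by \eqref{eq:codim} this value is at least $r$, with equality for $\mu=\mu^\circ$ and $d=1$. This proves (2). The last assertions follow, the smallest non-integral value being attained at $q=2$.
\end{proof}

\begin{example}[Hankel determinants]
Let $a,b,l,l'$ be positive integers with $al=bl'$ and $l+l'=k$. Put $X=\operatorname{Ext}^1(\cO(a)^{l},\cO(-b)^{l'})$. The universal extension is a versal deformation of the split bundle. So $X\to\Bun_0$ is smooth at the origin, and by scaling it is smooth everywhere. The function $f$ is the determinant of the connecting map
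\[
H^0(\cO(a-1))^{l}\to H^1(\cO(-b-1))^{l'},
\]
a block Hankel matrix with generic blocks. Theorem \ref{thm:main} applies to all these determinants. The case $a=b=1$ is the generic determinant.

For $k=2$, number the vertices of $A_0$ by $0,1,2,\dots$ as before. Then $\underline N_j=N_j+vN_{j-1}$ for $j\ge1$, so only $\mu=(-1,1)$ contributes. Thus $\psi_{f,\lambda}$ is the intersection complex of a rank one local system on the locus where the Hankel matrix has corank $q$. This is Brogan's theorem \cite{Bro}. On a hyperelliptic Jacobian the support is $W^{q-1}_{g-1}$, as in \cite{SY}.
\end{example}

\begin{example}[Trigonal curves]
For $k=3$, the nonzero types with $u(\mu)\le6$ and their polynomials, computed from \eqref{eq:hecke}, are
\[
\begin{array}{c|cccc}
\mu&(-1,0,1)&(-1,-1,2)&(-2,1,1)&(-2,0,2)\\\hline
u(\mu)&1&4&4&5\\
n_{0,\mu}&v&v^2&v^2&v^3
\end{array}
\]
The closures of the four loci are $\Theta$, the two components of its singular locus, and their intersection. For $g=5$ or $6$ the only eigenvalues are $\pm1$. The unipotent part has Jordan blocks of sizes $1,2,2,3$ with these four supports. The $(-1)$-eigenspace is the intersection complex of a rank one local system on $W^{(-2,0,2)}$, and it produces the jumping number $\frac52$.
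\end{example}

\end{document}
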